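\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cc}{\mathbf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Polarization Constant of Banach Spaces of Nontrivial Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the polarization constant $\cc(X)=\limsup_m\cc(m,X)^{1/m}$ of every Banach space of nontrivial type. Over the complex field it equals one. Over the real field it is an explicit supremum over pairs of vectors and is at most $4/\pi$, a bound which cannot be lowered. In contrast, every space of trivial type has a subspace whose constant is $e$. For the complex Schatten classes $S_p$, $1<p<\infty$, we prove the exact identity $\cc(m,S_p)=1$ in all large degrees and describe the cases of equality. The proofs combine a deformation of the Bombieri--Weyl pairing with orbit compression and Wiener slices. The real case also uses a formula for the homogeneous extremal function of a real norm.
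\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The polarization constants measure how much larger a symmetric multilinear form can be than its restriction to the diagonal. Their study goes back to Problem~73 of Mazur and Orlicz in the Scottish Book; see \cite{Dineen,CS21}.

Let $X\ne\{0\}$ be a real or complex Banach space with closed unit ball $B_X$. A continuous $m$-homogeneous scalar polynomial on $X$ has the form $P(x)=\check P(x,\ldots,x)$ for a unique symmetric $m$-linear form $\check P$. Put
\[
 \|P\|:=\sup_{x\in B_X}|P(x)|,\qquad
 \|\check P\|:=\sup_{x_1,\ldots,x_m\in B_X}|\check P(x_1,\ldots,x_m)|,
\]
and define
\[
 \cc(m,X):=\sup_{P\ne0}\frac{\|\check P\|}{\|P\|},\qquad
 \cc(X):=\limsup_{m\to\infty}\cc(m,X)^{1/m}.
\]
The polarization formula gives, for every normed space,
\begin{equation}\label{eq:martin}
 1\le\cc(m,X)\le\frac{m^m}{m!}\le e^m .
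\end{equation}
Hilbert spaces attain the value $1$, by a theorem of Banach \cite{Banach}, and $\ell_1$ attains the value $m^m/m!$.

The problem considered here is to compute $\cc(X)$ between these extremes. The classical upper bounds of Harris \cite{Harris} and Sarantopoulos \cite{Sar} for $L_p$ grow exponentially with $m$ when $p\ne2$ is fixed; see also \cite{CS20}. The closest earlier work is that of Dimant, Galicer, and Rodr\'iguez \cite{DGR}, who proved that $\cc(X)=1$ for \emph{finite-dimensional} complex $X$. For finite-dimensional real $X$ they identified $\cc(X)$ with a complexification constant and deduced that $\cc(X)\le2$. They also showed that $2^{1/4}\le\cc(\ell_1^2(\RR))\le2^{1/2}$. Their argument starts from a finite net of the unit sphere, so it is confined to finite dimensions.

We replace finite dimensionality by type. Let $\gamma_1,\gamma_2,\ldots$ be independent standard Gaussian variables over the scalar field; in the complex case their density is $\pi^{-1}e^{-|z|^2}$. The space $X$ has \emph{type} $r\in(1,2]$ with constant $T$ if
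\[
 \EE\Bigl\|\sum_j\gamma_jx_j\Bigr\|\le T\Bigl(\sum_j\|x_j\|^r\Bigr)^{1/r}
\]
for all finite families in $X$. It has \emph{nontrivial type} if this holds for some $r>1$ and some $T$, and \emph{trivial type} otherwise. Finite-dimensional, uniformly convex, and uniformly smooth spaces all have nontrivial type. We write $r'=r/(r-1)$.

\begin{maintheorem}[Polarization dichotomy]\label{thm:A}
If a complex Banach space $X$ has type $r>1$ with constant $T$, then
\[
 \cc(m,X)\le\exp\bigl(4\sqrt T\,m^{1-1/(2r')}\bigr)\qquad(m\ge1).
\]
In particular, $\cc(X)=1$. If a real or complex Banach space has trivial type, then it has a closed subspace $Y$ with $\cc(m,Y)=m^m/m!$ for every $m$.
\end{maintheorem}

Thus a complex space has nontrivial type exactly when all its nonzero closed subspaces have polarization constant one. The first assertion comes from an inequality valid in every complex space. For $\mathbf x=(x_1,\ldots,x_m)\in B_X^m$, set
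\[
 W(\mathbf x):=\max_{|\zeta_j|=1}\Bigl\|\sum_j\zeta_jx_j\Bigr\|\le m,\qquad
 g(\mathbf x):=\EE\Bigl\|\sum_j\gamma_jx_j\Bigr\|\le m.
\]

\begin{maintheorem}[Dimension-free Gaussian estimate]\label{thm:B}
For every complex Banach space $X$, every continuous $m$-homogeneous polynomial $P$ on $X$, and every $\mathbf x\in B_X^m$,
\[
 |\check P(x_1,\ldots,x_m)|\le
 \exp\Bigl(W(\mathbf x)-m+4\sqrt{m\,g(\mathbf x)}\Bigr)\|P\|.
\]
\end{maintheorem}

The factor is smaller than one unless the vectors are almost aligned. A local analysis of aligned vectors then extends Banach's theorem, in large degree, to the Schatten classes $S_p$ of operators on complex $\ell_2$.

\begin{maintheorem}[Contractivity in Schatten classes]\label{thm:C}
For each $1<p<\infty$ there is $m_0(p)$ such that every nonzero closed subspace $X$ of $S_p$ satisfies
\[
 \cc(m,X)=1\qquad(m\ge m_0(p)).
\]
In this range, if $P\ne0$ and $|\check P(x_1,\ldots,x_m)|=\|P\|$ with $x_j\in B_X$, then the $x_j$ are unimodular multiples of one vector.
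\end{maintheorem}

For a real space $X$, let $\widetilde X=X+iX$ carry the Bochnak norm
\[
 \nu(z):=\inf\Bigl\{\sum_k|\lambda_k|\,\|x_k\|:\ z=\sum_k\lambda_kx_k,\ \lambda_k\in\CC,\ x_k\in X\Bigr\},
\]
where the sums are finite. Define
\[
 G(x+iy):=2\exp\Bigl(\frac1{2\pi}\int_0^{2\pi}\log\|x\cos\theta+y\sin\theta\|\,d\theta\Bigr),
 \qquad
 \bb(X):=\sup_{z\ne0}\frac{G(z)}{\nu(z)}.
\]

\begin{maintheorem}[The real polarization constant]\label{thm:D}
Every real Banach space satisfies $\cc(X)\ge\bb(X)$. If $X$ has nontrivial type, then
\[
 \cc(X)=\bb(X)\le\frac4\pi .
\]
The last bound is optimal, since $\cc(\ell_1^n(\RR))\to4/\pi$ as $n\to\infty$.
\end{maintheorem}

This gives the sharp replacement for the bound $2$ of \cite{DGR}. It also closes the gap left there for $\ell_1^2(\RR)$, and yields an asymptotic form of the characterization of real Hilbert spaces by $\cc(2,X)=1$, which is due to Ben\'itez and Sarantopoulos \cite{BS}.

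\begin{corollary}[Real rigidity and the plane $\ell_1^2$]\label{cor:real}
A real Banach space satisfies $\cc(X)=1$ if and only if it is a Hilbert space. Moreover, with $\mathsf C$ denoting Catalan's constant,
\[
 \cc(\ell_1^2(\RR))=\frac{e^{2\mathsf C/\pi}}{\sqrt2}=1.2668\ldots .
\]
\end{corollary}

We do not determine $\cc(X)$ for every space of trivial type. In particular, the value for complex $\ell_\infty$, where Harris \cite{Harris} gives $\cc(\ell_\infty)\le e/2$, is left open. Theorem~\ref{thm:B} does show that exponential growth would require exponentially many variables.

\begin{corollary}[Growing dimension]\label{cor:dim}
Over the complex field, if $\dim X=n$, then
\[
 \cc(m,X)\le\exp\bigl(4m^{3/4}n^{1/4}\bigr),\qquad
 \cc(m,\ell_\infty^n)\le\exp\bigl(4m^{3/4}(1+\log n)^{1/4}\bigr).
\]
\end{corollary}

\begin{proof}
John's theorem gives $g(\mathbf x)\le\sqrt{mn}$. In $\ell_\infty^n$, the union bound shows that $\|\sum\gamma_jx_j\|^2>mt$ with probability at most $\min\{1,ne^{-t}\}$. Hence $g(\mathbf x)^2\le m(1+\log n)$. Apply Theorem~\ref{thm:B}.
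\end{proof}

The method was suggested by the work of N\'u\~nez-Alarc\'on, Pellegrino, Raposo, and Teixeira \cite{NPRT} on coefficient norms. They use that polarization divides a coefficient by the size of its permutation orbit, and they combine this gain with Wiener's estimate on the layers transverse to a dominant pure power. Section~\ref{sec:wiener} follows their scheme, with the barycenter of $x_1,\ldots,x_m$ in place of a coordinate vector. Other borrowed ideas are credited where they occur.

\section{Orbit extraction and Gaussian deformation}

Scalars are complex until Section~\ref{sec:real}, unless stated otherwise. Write $z\cdot\xi=\sum_jz_j\xi_j$ and $\gamma=(\gamma_1,\ldots,\gamma_m)$. Fix $y_1,\ldots,y_m\in X$ and put
\[
 Jz:=\sum_jz_jy_j\qquad(z\in\CC^m).
\]
The orbit of $(1,\ldots,m)$ has $m!$ elements, so the coefficient of $z_1\cdots z_m$ in $P(Jz)$ is $m!\,\check P(y_1,\ldots,y_m)$. Orthogonality of monomials therefore gives
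\begin{equation}\label{eq:orbit}
 m!\,\check P(y_1,\ldots,y_m)=\EE\bigl[P(J\gamma)\,\bar\gamma_1\cdots\bar\gamma_m\bigr].
\end{equation}
Up to normalization, this is the Bombieri--Weyl inner product of $P\circ J$ with $z_1\cdots z_m$.

We first move the contour in \eqref{eq:orbit}. The result is a weighted Cauchy--Fantappi\`e formula of the kind introduced by Berndtsson and Andersson \cite{BA}. We prove the case that we need.

\begin{lemma}\label{lem:deform}
Let $A:\CC^m\to\CC^m$ be smooth and bounded, with bounded first derivatives. Put $H:=(\partial A_j/\partial\bar z_k)_{j,k}$. Then
\[
 m!\,\check P(y_1,\ldots,y_m)
 =\EE\Bigl[P(J\gamma)\,e^{-\gamma\cdot A(\gamma)}\det\bigl(I+H(\gamma)\bigr)
 \prod_{j=1}^m\bigl(\bar\gamma_j+A_j(\gamma)\bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
On $\CC^m\times\CC^m$ consider
\[
 \Omega:=P(Jz)\,\xi_1\cdots\xi_m\,e^{-z\cdot\xi}\,dz\wedge d\xi,
\]
where $dz=dz_1\wedge\cdots\wedge dz_m$, and similarly for $d\xi$. This is a holomorphic form of top degree, so it is closed. Set $\Phi(t,z):=(z,\bar z+tA(z))$ for $0\le t\le1$. For fixed $t$, the pullback of $dz\wedge d\xi$ is $\det(I+tH)\,dz\wedge d\bar z$.

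Apply Stokes' theorem to $\Phi^*\Omega$ on $[0,1]\times\{|z|\le R\}$. On the lateral boundary, the coefficients of $\Phi^*\Omega$ are bounded by a polynomial in $R$ times $e^{-R^2+CR}$. That contribution tends to zero as $R\to\infty$, so the integrals over $\CC^m$ at $t=0$ and $t=1$ agree. Up to the same nonzero constant, they are the expectation in \eqref{eq:orbit} and the expectation in the statement.
\end{proof}

We take for $A$ the gradient of a Gaussian smoothing of the norm.

\begin{lemma}\label{lem:smooth}
Let $f(z):=\EE\|J(z+\gamma)\|$ and $A_j:=2\,\partial f/\partial z_j$. Then $A$ satisfies the hypotheses of Lemma~\ref{lem:deform}, and for every $z\in\CC^m$:
\begin{enumerate}
\item[(a)] $\sum_j|A_j(z)|\le\max_{|\zeta_j|=1}\|J\zeta\|$;
\item[(b)] $\re\,(z\cdot A(z))\ge\|Jz\|-f(0)$;
\item[(c)] $1\le\det(I+H(z))\le e^{f(0)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ is the convolution of a convex Lipschitz function with a Gaussian density. It is therefore convex and smooth, with bounded derivatives of each positive order. Its real differential is $Df(z)\zeta=\re(\zeta\cdot A(z))$.

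Since $|f(z+\zeta)-f(z)|\le\|J\zeta\|$, we have $\re(\zeta\cdot A(z))\le\|J\zeta\|$ for all $\zeta$. Choosing unimodular $\zeta_j$ with $\zeta_jA_j(z)\ge0$ proves (a).

Convexity gives $Df(z)z\ge f(z)-f(0)$, and Jensen's inequality gives $f(z)\ge\|Jz\|$. This proves (b).

The matrix $H$ is twice the complex Hessian of a convex function. Hence it is positive semidefinite, and $\tr H=\frac12\Delta f$. The functions $f_\tau(z):=\EE\|J(z+\tau\gamma)\|$ satisfy the heat equation $\partial_\tau f_\tau=\frac\tau2\Delta f_\tau$. The triangle inequality gives $|\partial_\tau f_\tau|\le\EE\|J\gamma\|=f(0)$. Taking $\tau=1$ yields $\tr H\le f(0)$. Now (c) follows from $1\le\det(I+H)\le e^{\tr H}$.
\end{proof}

\section{Dimension-free control of the symmetric form}

The weight $e^{-\gamma\cdot A(\gamma)}$ compensates for the growth of $P$, at the price of a factor no larger than the orbit size $m!$.

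\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $g=g(\mathbf x)$ and $W=W(\mathbf x)$. We may assume $g>0$ and $\|P\|=1$. Put
\[
 \eta:=\sqrt{g/m}\in(0,1],\qquad y_j:=x_j/\eta .
\]
In Lemma~\ref{lem:smooth} we then have $f(0)=g/\eta$ and $\eta\sum_j|A_j|\le W$. Since $t^me^{-t}\le m!$ for $t\ge0$, part (b) gives
\[
 \bigl|P(Jz)e^{-z\cdot A(z)}\bigr|\le\|Jz\|^me^{-\|Jz\|}e^{g/\eta}\le m!\,e^{g/\eta}.
\]
Insert this and part (c) in Lemma~\ref{lem:deform}, and multiply by $\eta^m/m!$. Using $t\le e^{t-1}$ on each factor, we obtain
\[
 |\check P(x_1,\ldots,x_m)|
 \le e^{2g/\eta}\,\EE\prod_{j=1}^m\bigl(\eta|\gamma_j|+\eta|A_j(\gamma)|\bigr)
 \le e^{2g/\eta+W-m}\bigl(\EE e^{\eta|\gamma_1|}\bigr)^m .
\]
Moreover, $\EE e^{|\gamma_1|}\le\EE e^{(1+|\gamma_1|^2)/2}=2\sqrt e\le e^2$. Jensen's inequality therefore gives $\EE e^{\eta|\gamma_1|}\le e^{2\eta}$. Finally, $2g/\eta+2m\eta=4\sqrt{mg}$.
\end{proof}

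\section{Wiener slices and exact polarization contractivity}\label{sec:wiener}

To remove the subexponential factor, we need a norm whose smoothness in each direction is controlled by its convexity in that direction. Consider $u,x\in X$ and $\varphi\in X^*$ with
\begin{equation}\label{eq:data}
 \|u\|=\|\varphi\|=\varphi(u)=1,\qquad \|x\|\le1,\qquad \varphi(x)=1-b\in[0,1],
\end{equation}
and put $v:=x-\varphi(x)u\in\ker\varphi$.

\begin{proposition}[Contractivity criterion]\label{prop:crit}
Let $X$ have nontrivial type. Suppose that there are $K\ge1$, $q\ge1$, and $r\in(1,2]$ such that all data \eqref{eq:data} satisfy
\begin{align}
 \|u+\zeta v\|&\le1+(K|\zeta|)^r\,b\qquad(\zeta\in\CC,\ |\zeta|\le1/K),\label{eq:S}\\
 \|v\|&\le Kb^{1/q}.\label{eq:C}
\end{align}
Then, for all sufficiently large $m$, every $P\ne0$ and $\mathbf x\in B_X^m$ satisfy $|\check P(\mathbf x)|<\|P\|$, unless the $x_j$ are unimodular multiples of one unit vector. In particular, $\cc(m,X)=1$ for these $m$.
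\end{proposition}

We use Wiener's classical inequality in the following form; compare \cite[Section~4]{NPRT}. If $\sum_dc_d\zeta^d$ has modulus at most $M$ on the unit disc, then
\begin{equation}\label{eq:wiener}
 |c_d|\le M-\frac{|c_0|^2}M\le2(M-|c_0|)\qquad(d\ge1).
\end{equation}
We also need an elementary majorant.

\begin{lemma}\label{lem:major}
Let $0\le b\le1$ and $1\le r\le2$, and write $(1-b+z)e^{-z}=\sum_kc_kz^k$. Then
\[
 \sum_k|c_k|t^k\le\exp(-b/2+5t^r)\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
We have $c_0=1-b$, $c_1=b$, and $|c_k|\le1/(k-1)!$ for $k\ge2$. Since $bt\le b/2+t^2/2$, the sum is at most
\[
 1-\frac b2+\frac{t^2}2+t(e^t-1)\le\Bigl(1-\frac b2\Bigr)\bigl(1+t^2+2t(e^t-1)\bigr).
\]
The last factor is at most $1+5t^2$ for $t\le1$, and at most $(1+2t)e^t\le e^{3t}$ for $t\ge1$. In both cases it is at most $\exp(5t^r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
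Normalize $\|P\|=1$ and put $D:=m-W(\mathbf x)$. Nontrivial type gives
\[
 \omega_m:=4\sup_{\mathbf y\in B_X^m}\sqrt{g(\mathbf y)/m}\longrightarrow0 .
\]
If $D>\omega_mm$, Theorem~\ref{thm:B} gives $|\check P(\mathbf x)|<1$. Assume from now on that $D\le\omega_mm$ and $\omega_m<1$.

\medskip\noindent\textbf{Separation of the pure power.}
Multiply the $x_j$ by unimodular scalars so that $\|\sum_jx_j\|=W:=W(\mathbf x)$. Put $u:=W^{-1}\sum_jx_j$, and let $\varphi$ be a norming functional of $u$. Then
\[
 \sum_j|\varphi(x_j)|\le W=\sum_j\varphi(x_j),
\]
so $a_j:=\varphi(x_j)\in[0,1]$. With $b_j:=1-a_j$ and $v_j:=x_j-a_ju$, we have
\[
 \sum_jb_j=D,\qquad \sum_jv_j=0 .
\]
If $D=0$, then \eqref{eq:C} gives $x_j=u$ for all $j$, which is the exceptional case. Assume $D>0$.

Let a superscript denote repetition of an argument. By multilinearity,
\[
 \check P(\mathbf x)=\sum_{d=0}^m\Lambda_d,\qquad
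 \Lambda_d:=\sum_{|S|=d}\Bigl(\prod_{j\notin S}a_j\Bigr)\check P\bigl(u^{m-d},(v_j)_{j\in S}\bigr).
\]
Set $h:=|P(u)|$ and $\delta:=1-he^{-D}$. Then
\begin{equation}\label{eq:pure}
 |\Lambda_0|\le he^{-D}=1-\delta,\qquad \delta\ge1-e^{-D}\ge\tfrac12\min\{D,1\}.
\end{equation}
We show that the transverse layers together contribute less than $\delta$.

\medskip\noindent\textbf{The low layers.}
Put $\varepsilon:=D/(4m)$ and $M:=e^{D/4}\ge(1+\varepsilon)^m$. Let $N$ be the norm on $\ker\varphi$ whose unit ball is
\[
 \{v\in\ker\varphi:\ \|u+\zeta v\|\le1+\varepsilon\ \text{ for all }|\zeta|\le1\}.
\]
By \eqref{eq:S}, $N(v_j)\le K(1+b_j/\varepsilon)^{1/r}$. Hence
\begin{equation}\label{eq:Nsum}
 \sum_jN(v_j)^r\le5K^rm .
\end{equation}
If $N(v)\le1$, the slice
\[
 P(u+\zeta v)=\sum_d\binom md\check P(u^{m-d},v^d)\zeta^d
\]
is bounded by $M$ on the unit disc. Apply \eqref{eq:wiener}, and then \eqref{eq:martin} in degree $d$ on $(\ker\varphi,N)$. For $d\ge1$ and $y_1,\ldots,y_d\in\ker\varphi$ this gives
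\begin{equation}\label{eq:slice}
 |\check P(u^{m-d},y_1,\ldots,y_d)|
 \le\frac{2(M-h)e^d}{\binom md}\prod_iN(y_i)
 \le2(M-h)\Bigl(\frac{ed}m\Bigr)^d\prod_iN(y_i).
\end{equation}

Define a linear functional $\ell_d$ on formal power series in $z_1,\ldots,z_m$ by
\[
 \ell_d(z^\alpha):=\check P(u^{m-d},v_1^{\alpha_1},\ldots,v_m^{\alpha_m})\qquad(|\alpha|=d),
\]
ignoring the terms of other degrees. Since $\sum_jv_j=0$, it annihilates every multiple of $\sum_jz_j$. Therefore
\[
 \Lambda_d=\ell_d\Bigl(\prod_j(a_j+z_j)\Bigr)=\ell_d\Bigl(\prod_j(a_j+z_j)e^{-z_j}\Bigr).
\]
Write the last product as $\sum_\alpha c_\alpha z^\alpha$. For every $s>0$, Lemma~\ref{lem:major} and \eqref{eq:Nsum} give
\[
 \sum_{|\alpha|=d}|c_\alpha|\prod_jN(v_j)^{\alpha_j}
 \le s^{-d}\exp\bigl(-D/2+25K^rms^r\bigr).
\]
Choose $s:=K^{-1}(d/(25m))^{1/r}$. Since $(M-h)e^{-D/2}\le\delta$ and $25e^2<200$, estimate \eqref{eq:slice} yields
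\[
 |\Lambda_d|\le2\delta\bigl(200K(d/m)^{1/r'}\bigr)^d .
\]
With $\theta:=(2000K)^{-r'}$, it follows that
\begin{equation}\label{eq:low}
 \sum_{1\le d\le\theta m}|\Lambda_d|\le2\delta\sum_{d\ge1}10^{-d}=\frac{2\delta}9 .
\end{equation}

\medskip\noindent\textbf{The high layers.}
By \eqref{eq:C} and concavity,
\[
 \sigma:=\frac1m\sum_j\|v_j\|\le K(D/m)^{1/q}\le K\omega_m^{1/q}.
\]
For all large $m$, independently of $P$ and $\mathbf x$, we have
\[
 \theta m\ge2q,\qquad 2e\,\sigma^{\theta/2}\le\tfrac12,\qquad 2^m\ge4K^q .
\]
By \eqref{eq:martin} and Maclaurin's inequality, $|\Lambda_d|\le e^m\binom md\sigma^d$. Consequently
\begin{equation}\label{eq:high}
 \sum_{d>\theta m}|\Lambda_d|\le(2e)^m\sigma^{\theta m}\le2^{-m}\sigma^q
 \le\frac D{4m}\le\frac\delta2 .
\end{equation}
Adding \eqref{eq:pure}, \eqref{eq:low}, and \eqref{eq:high} gives $|\check P(\mathbf x)|\le1-5\delta/18<1$.
\end{proof}

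\section{Proofs of the dichotomy and the Schatten theorem}

We use two facts from the Maurey--Pisier theory \cite{MP}, valid over either field. A space of trivial type contains $2$-isomorphic copies of every $\ell_1^n$. A space containing uniformly isomorphic copies of all the $\ell_\infty^n$ contains $(1+\varepsilon)$-isomorphic copies of them for every $\varepsilon>0$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion follows from Theorem~\ref{thm:B}, since $W(\mathbf x)\le m$ and $g(\mathbf x)\le Tm^{1/r}$.

The second is a standard consequence of Mazur's construction. If $X$ has trivial type, so does each closed subspace of finite codimension. Choose inductively subspaces $E_n$, $2$-isomorphic to $\ell_1^n$, and finite sets $F_n\subset B_{X^*}$. We require that $F_1\cup\cdots\cup F_{n-1}$ annihilates $E_n$, and that
\[
 \|y\|\le2\max_{\psi\in F_n}|\psi(y)|\qquad(y\in E_1+\cdots+E_n).
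\]
In the closed span $Y$ of the $E_n$, the natural projection onto $E_1+\cdots+E_n$ has norm at most $2$. Each $E_n$ is thus $4$-complemented, and $Y^*$ contains the spaces $\ell_\infty^n$ uniformly.

Given $m$ and $\varepsilon>0$, choose $\psi_1,\ldots,\psi_m\in Y^*$ with
\[
 \max_j|t_j|\le\Bigl\|\sum_jt_j\psi_j\Bigr\|\le(1+\varepsilon)\max_j|t_j| .
\]
By duality, $\sum_j|\psi_j(y)|\le(1+\varepsilon)\|y\|$, and there are $y_k\in Y$ with $\psi_j(y_k)=\delta_{jk}$ and $\|y_k\|\le1+\varepsilon$. The polynomial $P=\psi_1\cdots\psi_m$ satisfies
\[
 \|P\|\le\Bigl(\frac{1+\varepsilon}m\Bigr)^m,\qquad \check P(y_1,\ldots,y_m)=\frac1{m!}.
\]
Letting $\varepsilon\to0$ gives $\cc(m,Y)=m^m/m!$.
\end{proof}

For $1<p<\infty$, the space $S_p$ is uniformly smooth, has type $\min\{p,2\}$, and has modulus of convexity of power type $q=\max\{p,2\}$ \cite{TJ}. The main point in Theorem~\ref{thm:C} is therefore \eqref{eq:S}. We derive it by a planar argument in the spirit of the theory of convex functions with quasiconformal gradient \cite{KM}.

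\begin{lemma}\label{lem:schatten}
Put $k:=\max\{p,p'\}-1$, $r:=1+1/k$, and $K_0:=6e^{\pi\sqrt k}$. Let $u,y\in S_p$ with $\|u\|=1$, and let $\varphi$ be the norming functional of $u$. Then
\[
 F(\zeta):=\|u+\zeta y\|^p-1-p\re\bigl(\zeta\varphi(y)\bigr)
\]
satisfies $F(\zeta)\le(K_0|\zeta|)^rF(1)$ for $|\zeta|\le1/K_0$.
\end{lemma}

\begin{proof}
The functional $\varphi$ depends continuously on $u$. We may therefore assume that $u,y$ are $n\times n$ matrices and that $u$ is invertible. Then $F$ is convex and $C^1$, with $F(0)=0$ and $DF(0)=0$. It is smooth off the finite set $Z$ of zeros of $\det(u+\zeta y)$.

We first show that
\begin{equation}\label{eq:hess}
 D^2F(\zeta)(i\xi,i\xi)\le k\,D^2F(\zeta)(\xi,\xi)\qquad(\zeta\notin Z,\ \xi\in\CC).
\end{equation}
By the singular value decomposition, it suffices to study the Hessian of $\|\cdot\|^p$ at a matrix $B=\operatorname{diag}(s_1,\ldots,s_n)$ with all $s_j>0$. Let $V^+$ and $V^-$ be the Hermitian and skew-Hermitian parts of a matrix $V$. Apply the Daleckii--Krein formula \cite[Chapter~V]{Bhatia} to the Hermitian dilation of $B$, whose eigenvalues are $\pm s_j$. It gives
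\[
 \frac{d^2}{dt^2}\Big|_{t=0}\|B+tV\|^p
 =p\sum_{j,l}\left(\frac{s_j^{p-1}-s_l^{p-1}}{s_j-s_l}|V^+_{jl}|^2
 +\frac{s_j^{p-1}+s_l^{p-1}}{s_j+s_l}|V^-_{jl}|^2\right),
\]
with the limiting value when $s_j=s_l$. Replacing $V$ by $iV$ interchanges $|V^+_{jl}|$ and $|V^-_{jl}|$. If $s_j/s_l=e^{2\tau}$, the ratio of the two weights is $\tanh((p-1)\tau)/\tanh\tau$, which lies between $1$ and $p-1$. This proves \eqref{eq:hess}.

Use polar coordinates $\zeta=\rho e^{i\theta}$. If $[0,\zeta]$ avoids $Z$, then $DF(\zeta)=Q(\zeta,\cdot)$ with $Q:=\int_0^1D^2F(t\zeta)\,dt$. Cauchy--Schwarz for $Q$ and \eqref{eq:hess} give
\[
 |\partial_\theta F|\le\sqrt k\,\rho\,\partial_\rho F .
\]
By continuity this holds for all $\zeta\ne0$. Thus $F$ is nonincreasing along the spirals $t\mapsto e^{-\sqrt kt\pm it}$. Since $F$ is also nondecreasing in $\rho$, we obtain
\begin{equation}\label{eq:disc}
 F(\zeta)\le F(1)\qquad\text{for }|\zeta|\le\rho_0:=e^{-\pi\sqrt k}.
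\end{equation}

Let $\mu(\rho)$ be the mean of $F$ on $|\zeta|=\rho$. It is $C^1$, and smooth except at finitely many radii. Averaging \eqref{eq:hess} with $\xi=e^{i\theta}$ gives $\mu'/\rho\le k\mu''$. Hence $\rho^{-1/k}\mu'(\rho)$ is nondecreasing, and so $\mu(t\rho)\le t^r\mu(\rho)$ for $0\le t\le1$.

Finally, $F$ is nonnegative and subharmonic. For $2|\zeta|\le\rho_0$, the Poisson inequality and \eqref{eq:disc} yield
\[
 F(\zeta)\le3\mu(2|\zeta|)\le3(2|\zeta|/\rho_0)^rF(1)\le(K_0|\zeta|)^rF(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the Hahn--Banach theorem, the hypotheses of Proposition~\ref{prop:crit} pass to closed subspaces. We verify them in $S_p$.

Take data as in \eqref{eq:data} and put $y:=x-u$, so that $\varphi(y)=-b$ and $v=y+bu$. Uniform convexity gives, with $c_p>0$,
\[
 c_p\|y\|^q\le1-\Bigl\|\frac{x+u}2\Bigr\|\le\frac b2 .
\]
This proves \eqref{eq:C} for large $K$.

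In Lemma~\ref{lem:schatten} we have $F(1)=\|x\|^p-1+pb\le pb$. For $|\zeta|\le1/(4K_0)$, put $\xi:=\zeta/(1+b\zeta)$. Then
\[
 |\xi|\le2|\zeta|,\qquad u+\zeta v=(1+b\zeta)(u+\xi y),\qquad 1-b\xi=\frac1{1+b\zeta}.
\]
The inequality $t\le1+(t^p-1)/p$ gives $\|u+\xi y\|\le\re(1-b\xi)+F(\xi)/p$. Therefore
\[
 \|u+\zeta v\|\le1+\frac{2F(\xi)}p\le1+2(2K_0|\zeta|)^rb\le1+(4K_0|\zeta|)^rb .
\]
This is \eqref{eq:S} for every $K\ge4K_0$.
\end{proof}

\section{The real case}\label{sec:real}

In this section $X$ is real, and $\widetilde P$ is the complex extension of $P$ to $\widetilde X$. As in \cite{DGR}, the complex theorem reduces the problem to the growth of $\widetilde P$. We compute that growth exactly, by showing that $G$ is Siciak's homogeneous extremal function of $B_X$. In dimension two, formulas of this kind are due to Baran \cite{Baran}.

For $z=x+iy$ write
\[
 z_\theta:=\re(e^{-i\theta}z)=x\cos\theta+y\sin\theta .
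\]
Note that $G(\lambda z)=|\lambda|G(z)$ for $\lambda\in\CC$. Since $\log|\cos\theta|$ has mean $-\log2$, we also have
\begin{equation}\label{eq:Gbasic}
 G(x)=\|x\|\quad(x\in X),\qquad
 G(z)\ge|\widetilde\psi(z)|\quad(\psi\in B_{X^*}).
\end{equation}

\begin{lemma}\label{lem:psh}
Let $X=(\RR^n,N)$, where $N$ is smooth away from $0$ and $D^2N(x)(a,a)>0$ whenever $a$ and $x$ are linearly independent. Then $U:=\log G$ is plurisubharmonic on $\CC^n$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $U$ is upper semicontinuous. Suppose first that $z=\lambda x$ with $x$ real, and let $\psi$ norm $x$. By \eqref{eq:Gbasic}, the plurisubharmonic function $\log|\widetilde\psi|$ lies below $U$ and agrees with it at $z$. Thus $U$ satisfies the sub-mean inequality at $z$.

At all other points $z=x+iy$, the vectors $x,y$ are independent and $U$ is smooth. For $a,b\in\RR^n$, differentiation under the integral gives
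\[
 \Delta_\zeta U\bigl(z+\zeta(a+ib)\bigr)\Big|_{\zeta=0}=\frac{I(a)+I(b)}{2\pi},\qquad
 I(a):=\int_0^{2\pi}D^2(\log N)(z_\theta)(a,a)\,d\theta .
\]
Here we used that $Q(a,a)+Q(b,b)$ is unchanged, for a bilinear form $Q$, when the pair $(a,b)$ is rotated. It remains to prove $I(a)\ge0$.

Let primes denote derivatives in $\theta$, and set
\[
 h(\theta):=N(z_\theta),\qquad
 \phi(\theta):=DN(z_\theta)a,\qquad
 \kappa(\theta):=D^2N(z_\theta)(z_\theta',z_\theta')>0 .
\]
Since $z_\theta''=-z_\theta$, we have $\kappa=h''+h$. Also $\phi'=D^2N(z_\theta)(z_\theta',a)$, so Cauchy--Schwarz gives $D^2N(z_\theta)(a,a)\ge(\phi')^2/\kappa$. Hence
\begin{equation}\label{eq:wirt}
 I(a)\ge\int_0^{2\pi}\Bigl(\frac{(\phi')^2}{\kappa h}-\frac{\phi^2}{h^2}\Bigr)d\theta .
\end{equation}
We have $\phi(\theta+\pi)=-\phi(\theta)$. The integrand is therefore $\pi$-periodic, and $\phi$ vanishes at both ends of some interval $[\theta_0,\theta_0+\pi]$.

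Choose $\alpha$ with $DN(z_{\theta_0})z_\alpha=0$, and put
\[
 f(\theta):=DN(z_\theta)z_\alpha=h(\theta)\cos(\alpha-\theta)+h'(\theta)\sin(\alpha-\theta).
\]
Then $f'=\kappa\sin(\alpha-\theta)$, and consequently
\begin{equation}\label{eq:ode}
 \Bigl(\frac{f'}{\kappa h}\Bigr)'=-\frac f{h^2}.
\end{equation}
The unit sphere of $N$ in the plane spanned by $x,y$ is strictly convex, so the direction $z_\alpha$ is tangent to it at exactly two antipodal points. Thus $f$ vanishes at $\theta_0$ and $\theta_0+\pi$ and nowhere in between. These zeros are simple by \eqref{eq:ode}, so $\chi:=\phi/f$ is smooth on the closed interval. Equation \eqref{eq:ode} now gives Jacobi's identity
\[
 \frac{(\phi')^2}{\kappa h}-\frac{\phi^2}{h^2}
 =\frac{f^2(\chi')^2}{\kappa h}+\Bigl(\frac{ff'\chi^2}{\kappa h}\Bigr)' .
\]
The last term integrates to zero over $[\theta_0,\theta_0+\pi]$. Hence the right-hand side of \eqref{eq:wirt} is nonnegative.
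\end{proof}

\begin{proposition}[Homogeneous extremal function]\label{prop:ext}
Let $X$ be any real Banach space and $z\in\widetilde X$. Let $\Psi_m(z)$ be the supremum of $|\widetilde P(z)|$ over real $m$-homogeneous polynomials with $\|P\|\le1$. Then
\[
 \Psi_m(z)\le G(z)^m\quad(m\ge1),\qquad
 \limsup_{m\to\infty}\Psi_m(z)^{1/m}=G(z).
\]
\end{proposition}

\begin{proof}
Let $\|P\|\le1$. At $\zeta=e^{2i\theta}$, the polynomial $\zeta\mapsto\widetilde P(z+\zeta\bar z)$ has modulus $2^m|P(z_\theta)|\le(2\|z_\theta\|)^m$. Jensen's inequality at $\zeta=0$ gives $|\widetilde P(z)|\le G(z)^m$.

For the lower bound, first let $X$ be as in Lemma~\ref{lem:psh}, and suppose that $G(z)>1$. By \eqref{eq:Gbasic}, $U\le0$ on the compact set
\[
 E:=\{\lambda x:\ |\lambda|\le1,\ x\in B_X\}.
\]
The polynomial hull of a compact subset of $\CC^n$ equals its hull with respect to plurisubharmonic functions on $\CC^n$ \cite[Theorem~4.3.4]{Hor}. Hence there is a complex polynomial $Q$ with $|Q(z)|>1\ge\sup_E|Q|$.

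By Cauchy's estimate, each homogeneous component of $Q^k$ is bounded by $1$ on $E$. There are at most $k\deg Q+1$ components. For large $k$, one of them, say $R$, therefore satisfies $|R(z)|>1$, and its degree $d$ is positive. The real and imaginary parts of $R^l|_X$ are real polynomials of norm at most one. Thus $\Psi_{ld}(z)\ge1/2$ for every $l$, and $\limsup_m\Psi_m(z)^{1/m}\ge1$. Scaling $z$ proves the lower bound for such $X$.

Now let $X$ be arbitrary, $z=x+iy$, and $0<\varepsilon<1$. Choose a contraction $V:X\to\ell_\infty^n(\RR)$ with $\|Va\|_\infty\ge(1-\varepsilon)\|a\|$ on the span of $x,y$. Choose $N$ as in Lemma~\ref{lem:psh} with
\[
 (1-\varepsilon)\|\cdot\|_\infty\le N\le\|\cdot\|_\infty .
\]
A multiple of $\|\cdot\|_{2k}+\eta\|\cdot\|_2$, with $k$ large and $\eta>0$ small, will do. Composing polynomials on $(\RR^n,N)$ with $V$ gives $\limsup_m\Psi_m(z)^{1/m}\ge(1-\varepsilon)^2G(z)$. Let $\varepsilon\to0$.
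\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Expanding $z=\sum_k\lambda_kx_k$ in each argument gives $|\widetilde P(z)|\le\|\check P\|\nu(z)^m$. Thus $\Psi_m(z)\le\cc(m,X)\nu(z)^m$, and Proposition~\ref{prop:ext} yields $\cc(X)\ge\bb(X)$.

The same proposition gives $\|\widetilde P\|\le\bb(X)^m\|P\|$. Since $\nu$ extends the norm of $X$,
\[
 \cc(m,X)\le\cc(m,\widetilde X)\,\bb(X)^m .
\]
As a real space, $\widetilde X$ is isomorphic to $X\oplus X$. If $X$ has nontrivial type, so does $\widetilde X$, and Theorem~\ref{thm:A} gives $\cc(X)\le\bb(X)$.

If $z=\sum_k\lambda_kx_k$, the inequality between the geometric and arithmetic means gives
\[
 G(z)\le\frac1\pi\int_0^{2\pi}\sum_k|\re(e^{-i\theta}\lambda_k)|\,\|x_k\|\,d\theta
 =\frac4\pi\sum_k|\lambda_k|\,\|x_k\| .
\]
Hence $\bb(X)\le4/\pi$.

In $\ell_1^n(\RR)$ take $z=\frac1n(e^{\pi ik/n})_{k=1}^n$. Then $\nu(z)\le1$, while
\[
 \|z_\theta\|=\frac1n\sum_{k=1}^n\Bigl|\cos\Bigl(\theta-\frac{\pi k}n\Bigr)\Bigr|\longrightarrow\frac2\pi
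\]
uniformly in $\theta$. Therefore $\bb(\ell_1^n(\RR))\to4/\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Hilbert spaces have constant one by Banach's theorem. Conversely, let $\cc(X)=1$, and suppose first that $\dim X=2$. Choose coordinates so that the Euclidean disc is the ellipse of least area containing $B_X$. John's theorem gives
\[
 I=\sum_kt_k\,u_k\otimes u_k,\qquad t_k>0,\qquad \sum_kt_k=2,
\]
where each $u_k$ is a unit vector for both norms. Thus $z=e_1+ie_2$ has $\nu(z)\le2$. On the other hand, $\|z_\theta\|\ge1$ for all $\theta$, so $G(z)>2$ unless $B_X$ is the disc. By Theorem~\ref{thm:D}, $X$ is Euclidean.

In general, composition with the quotient map shows that $\cc(X/Y)\le\cc(X)$. Every two-dimensional quotient of $X$, and hence every two-dimensional subspace of $X^*$, is therefore Euclidean. By the parallelogram law $X^*$ is a Hilbert space, and so is $X$.

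Now let $X=\ell_1^2(\RR)$. Complex multiples of real vectors give $G/\nu=1$. By homogeneity and conjugation, it suffices to consider $z=(1,\rho e^{i\alpha})$ with $\rho>0$ and $0<\alpha<\pi$. Then $\nu(z)=1+\rho$ and
\[
 \log G(z)=\EE\log(1+\rho s),\qquad s:=|\cos\alpha+\sin\alpha\tan\theta|,
\]
where $\theta$ is uniform on $[0,2\pi]$. The variable $s$ has density
\[
 \frac{2\sin\alpha}\pi\,\frac{1+s^{-2}}{(s-s^{-1})^2+4\sin^2\alpha}\qquad(s>0).
\]
Thus $s-s^{-1}$ is a centered Cauchy variable of scale $2\sin\alpha$, and $s^{-1}$ has the same law as $s$. Symmetrizing, we obtain
\[
 \log\frac{G(z)}{\nu(z)}
 =\frac12\,\EE\log\Bigl(1+\frac\rho{(1+\rho)^2}\bigl(\sqrt{(s-s^{-1})^2+4}-2\bigr)\Bigr).
\]
This is largest at $\rho=1$ and $\alpha=\pi/2$. Hence
\[
 \log\cc(\ell_1^2(\RR))=\frac2\pi\int_0^{\pi/2}\log(\cos\theta+\sin\theta)\,d\theta
 =\frac{2\mathsf C}\pi-\frac12\log2,
\]
where we used $\int_0^{\pi/4}\log\cos\theta\,d\theta=\frac12\mathsf C-\frac\pi4\log2$.
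\end{proof}

\end{document}
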